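# Saturation of enhanced spin fluctuations in a binary Bose-Einstein condensate at zero and finite temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** A trap can keep a two-component Bose-Einstein condensate mixed when its interactions favor separation. Bogoliubov theory then predicts spin fluctuations that diverge at the immiscibility point, and a Bragg signal that does not depend on temperature. We determine what replaces these predictions for $N$ atoms, starting from the many-body Hamiltonian of a quasi-two-dimensional mixture whose energy cutoff grows slowly with $N$. Throughout the critical region, the spin structure factor is asymptotically that of a planar quartic oscillator with explicit coefficients. The Bragg signal saturates at order $\min\{N^{1/3},(N/T)^{1/4}\}$. The enhancement therefore survives at finite temperature, but thermal effects no longer cancel. At threshold we obtain the exact prefactor for $T=0$ and bounds that differ by 13% in the thermal regime. The proof needs one condition on the mean-field transition, which we establish for all sufficiently large couplings.

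## I. Introduction

Fluctuations are largest near a continuous phase transition, where theories that treat them as small eventually fail. Dilute gases are well suited to studying this failure, since their interactions are tunable and their response can be measured by Bragg spectroscopy.

Binary condensates provide a simple example. In a finite cloud, quantum pressure raises the intercomponent coupling $g_{12}$ needed for phase separation above the intracomponent coupling $g$ [2,3]. Bisset, Kevrekidis and Ticknor [1] showed numerically, using the Bogoliubov de Gennes (BdG) equations, that the spin structure factor far exceeds shot noise inside the resulting window. They proposed measuring it by Bragg spectroscopy, for which thermal contributions cancel to leading order. They left open where BdG theory breaks down, whether fluctuations move the transition, and how the critical region behaves.

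Related studies of trapped mixtures treat thermal fluctuations within BdG theory [4] and refine the mean-field threshold in one dimension [5]. The derivations of Bogoliubov theory in Refs. [6,7] assume a nondegenerate mean-field minimum, which excludes the transition.

Other models suggest what to expect. A gap of order $N^{-1/3}$ is known for infinite-range magnets [8] and attractive condensates [9], and Ziń *et al.* described such condensates by an effective quartic potential [10]. For the infinite-range Ising model, Hauke *et al.* found $N^{1/3}$ scaling of the quantum Fisher information [11]. Frérot, Rançon and Roscilde studied the susceptibility at its thermal transition, where the frequency scale is $N^{-1/4}$ [12]. The oscillator picture and these exponents are thus not new in themselves.

In this paper we derive the critical spin fluctuations and Bragg response of the trapped mixture of Ref. [1] from its many-body Hamiltonian. The number of modes tends to infinity. The results hold uniformly from $T=0$ to temperatures far above the trap frequency, where many noncritical modes are excited. Proofs are given in the appendices.

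## II. Formalism

### A. System and Parameters

We set $\hbar=m=\omega_\rho=k_B=1$ and write $h=(-\nabla^2+\rho^2)/2$ in the plane. Each component has $M=N/2$ atoms, and

$$
H=\sum_\alpha\int\hat\psi_\alpha^\dagger h\hat\psi_\alpha+\frac1{2M}\sum_{\alpha,\alpha'}g_{\alpha\alpha'}\int\hat\psi_\alpha^\dagger\hat\psi_{\alpha'}^\dagger\hat\psi_{\alpha'}\hat\psi_\alpha ,\tag{1}
$$

with $g_{11}=g_{22}=g$. The couplings are normalized as in Ref. [1].

A planar contact interaction needs a cutoff, which in an experiment is set by the axial confinement. We keep the eigenmodes of $h$ with energy up to $\Lambda=N^\beta$, where $\beta>0$ is small. Our limiting formulas do not depend on $\beta$. Averages $\langle\cdot\rangle$ refer to the Gibbs state of $H$ at fixed populations, or to its ground state when $T=0$.

The Gross-Pitaevskii (GP) energy of unit-normalized $\psi_\alpha$ is

$$
\mathcal E=\sum_\alpha\langle\psi_\alpha,h\psi_\alpha\rangle+\frac12\sum_{\alpha,\alpha'}g_{\alpha\alpha'}\int|\psi_\alpha|^2|\psi_{\alpha'}|^2 .\tag{2}
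$$

We fix $G=g+g_{12}$ and vary $\delta=g_{12}-g$. The mixed solution is $\psi_1=\psi_2=\phi>0$, with density $n=\phi^2$ and energy $\mathcal E_0$. It satisfies $L\phi=0$, where $L=h+Gn-\mu$.

### B. Soft-Mode Model

The mixed solution loses linear stability at

$$
\delta_c=\min_{f\perp\phi}\frac{\langle f,Lf\rangle}{2\int nf^2}=\min_{\int nw=0}\frac{\int n|\nabla w|^2}{4\int n^2w^2}.\tag{3}
$$

Let $\epsilon=\delta_c-\delta$ be the detuning. The following condition describes a continuous transition to side-by-side separation.

**Condition (H).** We have $\delta_c\le G$. The minimizers in Eq. (3) span the dipole pair $f_1=f(\rho)\cos\varphi$, $f_2=f(\rho)\sin\varphi$. At $\delta=\delta_c$, the pair $(\phi,\phi)$ is the only minimizer of $\mathcal E$, up to phases.

We normalize $\langle f_j,L^{-1}f_j\rangle=1$, with the inverse taken on $\phi^\perp$, and define

$$
\kappa=\int nf_1^2,\qquad F(k)=\int e^{ikx}\phi f_1,\tag{4}
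$$

$$
\mathcal K=\min_\chi\Big[2\langle\chi,L\chi\rangle+(G-\delta_c)\!\int(2\phi\chi+f_1^2)^2+\delta_c\!\int(2\phi\chi-f_1^2)^2\Big].\tag{5}
$$

The minimum is over real $\chi$ with $\int(2\phi\chi+f_1^2)=0$, and it accounts for the relaxation of the total density. The first term vanishes only for $\chi\propto\phi$, and the last is then nonzero. Hence $\mathcal K>0$. The form factor $F$ is nonzero for small $k\ne0$ and has only isolated zeros.

The critical modes will be described by

$$
H_{\rm osc}=\tfrac12|P|^2+U(Q),\qquad U=\kappa\epsilon|Q|^2+\frac{\mathcal K}{8N}|Q|^4,\qquad Q\in\mathbb R^2 .\tag{6}
$$

Its averages at temperature $T$ are written $\langle\cdot\rangle_{\rm osc}$. Its energy and frequency scales are

$$
\theta=T+N^{-1/3},\qquad \Omega=(\theta/N)^{1/4}.\tag{7}
$$

### C. Structure Factor and Bragg Signal

Let $\hat s_k=\int e^{ikx}(\hat\psi_1^\dagger\hat\psi_1-\hat\psi_2^\dagger\hat\psi_2)$. The static spin structure factor and the integrated Bragg signal are

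$$
S_{\mathcal S}(k)=\frac{\langle\{\hat s_k,\hat s_k^\dagger\}\rangle}{2N},\qquad
\mathcal B(k)=\frac1N\int_0^\infty\!\big[S(k,\omega)-S(-k,-\omega)\big]d\omega ,\tag{8}
$$

where $S(k,\omega)$ is the dynamic structure factor of $\hat s_k$. Shot noise corresponds to values of order one.

In BdG theory the dipole modes have frequency $\omega_0\simeq\sqrt{2\kappa\epsilon}$. They contribute $|F|^2/\omega_0$ to $\mathcal B$ at every temperature, which diverges as $\epsilon\to0$.

## III. Results

### A. The Immiscibility Phase Transition

**Proposition.** *Condition (H) holds for all sufficiently large $G$. As $G\to\infty$, $\delta_c$ stays bounded away from zero and $\limsup\delta_c\le3\pi/2$.*

The window $g<g_{12}<g+\delta_c$ therefore keeps a finite width in the Thomas-Fermi regime, although it is narrow relative to $g$. The theorem below holds there with no unproved assumption.

For $g=4$ and $8$, Ref. [1] finds numerically that side-by-side separation begins continuously where the lowest mode softens. This supports (H), but we have not proved (H) at those couplings.

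### B. Saturation of the Spin Fluctuations

Define two frequencies from the oscillator (6) by

$$
\omega_+^2=\langle\partial_{Q_1}^2U\rangle_{\rm osc},\qquad \frac{\coth(\omega_-/2T)}{2\omega_-}=\langle Q_1^2\rangle_{\rm osc},\tag{9}
$$

with the hyperbolic cotangent equal to one at $T=0$.

**Theorem.** *There is a $\beta_0>0$ with the following property. Fix $0<\beta<\beta_0$, a coupling $G$ satisfying (H), a constant $C_0$, and $k$ with $F(k)\ne0$. As $N\to\infty$, uniformly for $0\le T\le\Lambda$ and $|\epsilon|\le C_0\Omega^2$,*

$$
S_{\mathcal S}(k)=[1+o(1)]\,|F(k)|^2\langle|Q|^2\rangle_{\rm osc},\tag{10}
$$

$$
[1-o(1)]\frac{|F(k)|^2}{\omega_+}\le\mathcal B(k)\le[1+o(1)]\frac{|F(k)|^2}{\omega_-}.\tag{11}
$$

*Both $\omega_\pm$ lie between fixed positive multiples of $\Omega$, so*

$$
\mathcal B(k)\asymp\min\{N^{1/3},(N/T)^{1/4}\}.\tag{12}
$$

*At $T=0$ we have $\mathcal B=S_{\mathcal S}$. The fraction of atoms outside $\phi$ is $O(\Omega^2)$.*

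#### 1. Zero temperature

At $\epsilon=0$, rescaling Eq. (6) gives

$$
S_{\mathcal S}=\mathcal B\simeq\sigma_0|F|^2\,(4N/\mathcal K)^{1/3}.\tag{13}
$$

Here $\sigma_0$ is the mean of $|q|^2$ in the ground state of $-\nabla_q^2+|q|^4$ in the plane. The enhancement over shot noise grows without bound, while the depleted fraction vanishes at least as fast as $N^{-2/3}$.

#### 2. Finite temperature

For $T\gg N^{-1/3}$ the oscillator is classical. At $\epsilon=0$ its weight $e^{-U/T}$ is Gaussian in $|Q|^2$, which gives

$$
S_{\mathcal S}\simeq|F|^2\Big(\frac{8NT}{\pi\mathcal K}\Big)^{1/2}.\tag{14}
$$

Equation (11) becomes, asymptotically,

$$
\Big(\frac\pi8\Big)^{1/4}\le\frac{\mathcal B}{|F|^2\,(N/\mathcal KT)^{1/4}}\le\Big(\frac2\pi\Big)^{1/4}.\tag{15}
$$

The two constants are $0.79$ and $0.89$.

At any fixed $T>0$ the Bragg signal still diverges with $N$, but it is smaller than its ground-state value by a factor of order $(N^{1/3}T)^{-1/4}$. Physically, thermal motion carries the order parameter up the quartic walls, which raises its oscillation frequency.

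#### 3. Breakdown of BdG theory

When $\epsilon/\Omega^2$ is large, the oscillator becomes harmonic and both $\omega_\pm/\omega_0$ tend to one. Equation (11) then recovers the temperature-independent BdG signal. Departures set in at

$$
\epsilon\sim\max\{N^{-2/3},(T/N)^{1/2}\}.\tag{16}
$$

The quadratic term of Eq. (6) vanishes at the mean-field value $\delta_c$. Fluctuations therefore round the transition over the range (16), and any shift of it is asymptotically smaller than this range.

## IV. Experimental considerations

Consider the example of Ref. [1], with $N=2060$ and $\omega_\rho=2\pi\times1$ Hz. Omitting prefactors, the crossover $T\sim N^{-1/3}$ lies at a few picokelvin. At $0.1$ nK the scale $\Omega^2$ is about $0.03$, five times its ground-state value. These are rough estimates, since the theorem is asymptotic. They indicate that an experiment at threshold should be compared with the thermal law (15).

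The mean-field coefficients can be eliminated from such a comparison. Equations (14) and (15) give

$$
\frac\pi8\le\frac{T\mathcal B^2}{|F|^2S_{\mathcal S}}\le\frac12 .\tag{17}
$$

This relates the Bragg signal to the equal-time fluctuations seen by *in situ* imaging, with no reference to $N$ or $\mathcal K$.

## V. Conclusions

We have replaced the BdG divergence of a trapped binary condensate by finite many-body laws, valid across the critical region and uniformly in temperature. They show how large the enhancement found in Ref. [1] becomes at the transition, where BdG theory fails, and when Bragg spectroscopy ceases to measure ground-state fluctuations.

Three limitations remain. We have not computed $\beta_0$ or treated rapidly growing cutoffs. Condition (H) is proved only above an unspecified value of $G$. At $T>0$, the Bragg prefactor is bracketed rather than evaluated.

## Appendix A: Mean-field energy

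### Expansion about the mixed state

For nonnegative $\psi_{1,2}=\phi(\sigma\pm\tau)$, the GP equation gives the identity

$$
\begin{aligned}
\mathcal E-\mathcal E_0={}&\int n|\nabla\sigma|^2+\int\big(n|\nabla\tau|^2-4\delta n^2\tau^2\big)\\
&+2g\int n^2(\sigma^2+\tau^2-1)^2+\delta\int n^2(\sigma^2-\tau^2-1)^2 .
\end{aligned}\tag{A1}
$$

The identity also holds for real $\psi_\alpha$ of either sign. Normalization requires $\int n(\sigma^2+\tau^2)=1$ and $\int n\sigma\tau=0$.

Up to phases, a general pair can be written

$$
\psi_\alpha=(1-\|z_\alpha\|^2/M)^{1/2}\phi+z_\alpha/\sqrt M,\qquad z_\alpha\perp\phi .\tag{A2}
$$

Put $z_1+z_2=u_d+iv_d$ and $z_1-z_2=u_s+iv_s$. At $\delta_c$, the quadratic part of $M\mathcal E$ is

$$
\tfrac12\big[\langle u_d,(L+2Gn)u_d\rangle+\langle v_d,Lv_d\rangle+\langle u_s,(L-2\delta_cn)u_s\rangle+\langle v_s,Lv_s\rangle\big].
$$

Split $u_s=\sum_jQ_jf_j+u_h$ and $v_s=\sum_jP_jL^{-1}f_j+v_h$, with $u_h\perp L^{-1}f_j$ and $v_h\perp f_j$. Then $Q$ and $P$ are canonically conjugate. By (H), the quadratic part is $|P|^2/2$ plus a coercive form in the *hard* variables $u_d,v_d,u_h,v_h$.

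Exchanging the components reverses all spin variables, and complex conjugation reverses $v_d$ and $v_s$. Consequently, the only cubic terms with fewer than two factors other than $Q$ have the form $QQu_d$.

Minimizing over the other variables at small fixed $Q$ therefore gives, to second order, a $u_d$ quadratic in $Q$ and nothing else. We call this surface the *valley*. To find the energy on it, insert $\phi\sigma=\phi+t^2\chi$ and $\phi\tau=tf_1$ in Eq. (A1), with $t=Q_1/(2\sqrt M)$. The second integral vanishes, and the rest is $t^4$ times the bracket in Eq. (5), to leading order. By rotational symmetry the valley energy is $\mathcal K|Q|^4/8N$.

Let $\mathsf d^2=\sum_\alpha(1-|\langle\phi,\psi_\alpha\rangle|^2)$. At $\delta_c$,

$$
\mathcal E-\mathcal E_0\ge c\,\mathsf d^4\tag{A3}
$$

for some $c>0$. Near the minimum this follows from Taylor's theorem: since $\mathcal K>0$, the terms just discussed control $|Q|^4$ and the squared energy norm of the other variables, and all remaining terms are smaller. Away from the minimum it follows from (H), because minimizing sequences are compact in the energy norm.

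### Proof of the Proposition

*Log-concavity.* The function $\phi$ is radially decreasing, so $\eta=-\phi'/(\rho\phi)\ge0$. Differentiating the GP equation gives

$$
(\rho^3n\eta')'=\rho^3n\,(2\eta^2-2+4Gn\eta).
$$

Suppose $\eta'<0$ on a maximal interval. The last bracket is nonpositive at its left end and strictly decreasing within it. Hence the interval is unbounded and $\eta'\le-c/(\rho^3n)$ at large $\rho$, which contradicts $\eta\ge0$. So $\eta$ is nondecreasing and $n$ is log-concave.

*Rescaling.* Measure lengths in units of $\sqrt{2\mu}$. This preserves Eq. (3) and multiplies Eq. (A1) by a constant. As $G\to\infty$, $n$ converges uniformly to $n_\infty=(2/\pi)(1-\rho^2)_+$, with uniformly Gaussian tails (Ref. [13], Proposition 2.1).

A log-concave probability density has a spectral gap at least a universal constant divided by its second moment [14]. Thus

$$
\int n|\nabla w|^2\ge\lambda\operatorname{Var}w\tag{A4}
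$$

with $\lambda>0$ independent of large $G$. Variances and means $\bar w$ are taken with weight $n$. It follows that $\delta_c\ge\lambda/(4\|n\|_\infty)$. The trial function $w=x$ gives $\limsup\delta_c\le3\pi/2$.

*Radial modes.* For radial $w$ with zero mean under $n_\infty$, put $\xi=1-\rho^2$. Then

$$
w(\xi)=\int_0^1w'(t)\,(t^2-\mathbf 1_{t>\xi})\,dt,\qquad \int_0^1\xi^2(t^2-\mathbf 1_{t>\xi})^2d\xi=\tfrac13t^3(1-t)(1+2t).
$$

The Cauchy-Schwarz inequality gives

$$
\int_0^1\xi^2w^2\,d\xi\le\frac5{18}\int_0^1\xi(1-\xi)\,w'^2\,d\xi .
$$

Since $\int n_\infty|\nabla w|^2=8\int\xi(1-\xi)w'^2d\xi$ and $\int n_\infty^2w^2=(4/\pi)\int\xi^2w^2d\xi$, the quotient (3) is at least $9\pi/5$.

This bound passes to large $G$. Indeed, take radial mean-zero $w$ with $\int n^2w^2=1$ and bounded quotient. Equation (A4) bounds $\int nw^2$. A subsequence therefore converges locally in the unit disk, and the region of small $n$ contributes negligibly to $\int nw$ and $\int n^2w^2$.

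For large $G$, the radial quotient thus exceeds $\frac{11}{10}\delta_c$. The quotient increases strictly with nonzero angular momentum, and its lowest radial profile in each such sector is unique. So the minimizers are the dipole pair.

Now split $\tau$ into its angular average $\tau_r$ and the rest. Using $\frac{11}{10}(\tau_r-\bar\tau)^2-\tau_r^2\ge-11\bar\tau^2$, we obtain

$$
\int\big(n|\nabla\tau|^2-4\delta_cn^2\tau^2\big)\ge-C\bar\tau^2 .\tag{A5}
$$

*Global minimum.* Take minimizers at $\delta_c$ along a sequence $G\to\infty$, with $\delta_c\to\delta_\infty$. They are positive up to phases, so $\sigma\ge|\tau|$.

The right side of Eq. (A1) is nonpositive and $g\to\infty$. Hence the gradient terms are bounded, and a subsequence converges locally in the disk to $(\sigma,\tau)=(\cos\frac\vartheta2,\sin\frac\vartheta2)$, with $|\vartheta|\le\pi/2$. This limit has full mass, so $\int n_\infty\sin\vartheta=0$. Lower semicontinuity gives

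$$
\int n_\infty|\nabla\vartheta|^2\le4\delta_\infty\int n_\infty^2\sin^2\vartheta\le\int n_\infty\cos^2\vartheta\,|\nabla\vartheta|^2 .
$$

The second inequality is the limit of Eq. (3) for smooth test functions, extended to $\sin\vartheta$ by dilation and mollification. It forces $\vartheta$ to be constant, and hence zero.

Thus $\int n^2\tau^2\to0$. By Eqs. (A1) and (A4), both variances tend to zero, and eventually $\bar\sigma^2\ge1/3$. The constraint $\int n\sigma\tau=0$ then gives $\bar\tau^2\le3\operatorname{Var}\sigma\operatorname{Var}\tau$. With Eq. (A5),

$$
0\ge[\lambda-o(1)]\operatorname{Var}\sigma+\delta_c\int n^2(\sigma^2-\tau^2-1)^2 .
$$

So $\sigma$ is constant and $\tau^2=\sigma^2-1$. Normalization gives $\sigma=1$ and $\tau=0$. ∎

## Appendix B: Reduction of the many-body problem

We write $X\lesssim Y$ for a bound with a factor $C\Lambda^C$, where the exponent is absolute. We choose $\beta_0$ so that every such factor is eventually below $N^{1/200}$. Constants in $O(\cdot)$ and $\asymp$ do not depend on $\Lambda$.

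By elliptic regularity, $\phi$, $f_j$, $L^{-1}f_j$ and $\chi$ are Schwartz functions. Projecting them below the cutoff changes all coefficients by less than any power of $1/N$, and we omit these errors. Inequality (A3) and the coercivity of the hard modes survive restriction to a subspace.

### Symbols

A *symbol* is a polynomial in the projected fields built by sums, products and Poisson brackets from the terms of $\mathcal E$, from $\int e^{ikx}|\psi_\alpha|^2$, and from $\langle\psi_\alpha,f\rangle\langle f',\psi_\alpha\rangle$ with Schwartz $f,f'$. Only a fixed finite number of these operations is used. Taylor coefficients along Schwartz directions are therefore $O(1)$.

We write $\hat w$ for a normal-ordered, population-conserving polynomial in $\hat\psi_\alpha/\sqrt M$ whose coefficients differ from those of $w$ by $\lesssim1/N$. Thus $H=M\hat{\mathcal E}$. Three rules apply.

**(R1)** The operators $\hat w\hat w'$ and $iM[\hat w,\hat w']$ are of the same type. Their symbols are the product and the Poisson bracket, by the commutation relations.

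**(R2)** If $w\ge0$ for normalized fields, then $\hat w\ge-C\Lambda^C/N$. To see this, integrate $w$ against the coherent-state resolution of the identity for each component. With $d$ modes, a monomial of degree $(r,r)$ gives its anti-normal ordering divided by $(M+d)\cdots(M+d+r-1)$ [15]. The result is a nonnegative operator that differs from $\hat w$ by $\lesssim1/N$.

**(R3)** Let $\mathcal N=\mathcal N_1+\mathcal N_2$ count the atoms outside $\phi$. The excitation map of Ref. [6] replaces condensate operators by factors $\sqrt{M-\mathcal N_\alpha+O(1)}$. Expanding these shows that $M\hat w$ is the Taylor polynomial of $Mw$ through degree four in the chart (A2), with operators in any order. The corrections are:

- a constant $\lesssim1$;
- a linear term with coefficients $\lesssim N^{-1/2}$;
- a quadratic term with coefficients $\lesssim1/N$;
- a form remainder $\lesssim N^{-3/2}(\mathcal N+1)^{5/2}$.

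### Comparison of spectra

Let $H_c$ be the Hamiltonian at $\delta_c$. Diagonalize the hard modes as $H_h=\sum_\nu\omega_\nu b_\nu^\dagger b_\nu$, with $c\le\omega_\nu\lesssim1$. Set

$$
J=N^{11/20},\qquad \zeta=N^{1/6}(J/N)^{1/2}=N^{-7/120}.
$$

Let $w$ be a real symbol with no constant or linear term in the chart. Let $w_2(Q)$ be the part of $Mw$ that is quadratic in $Q$ alone. Define

$$
H'=H_c+\Omega^2M\hat w,\qquad H'_{\rm osc}=\tfrac12|P|^2+\frac{\mathcal K}{8N}|Q|^4+\Omega^2w_2(Q).
$$

The detuning is of this form, since it adds $\frac\epsilon4\int(|\psi_1|^2-|\psi_2|^2)^2$ to $\mathcal E$. Its contribution to the oscillator is $\kappa\epsilon|Q|^2$.

**Lemma 1.** *There is a constant $E_*$, independent of $w$, such that the ordered eigenvalues $E_j$ of $H'-E_*$ and $E_j^0$ of $H_h+H'_{\rm osc}$ satisfy*

$$
|E_j-E_j^0|\lesssim\zeta(|E_j^0|+\theta)
$$

*whenever either is below $N^{1/20}$. The corresponding free energies differ by $\lesssim\zeta\theta$.*

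*Step 1: a global bound.* Take $E_*$ to be the constant in the expansion of $H_c$, including the zero-point energy of the hard modes. Then $|E_*-M\mathcal E_0|\lesssim1$. The symbol of $\mathcal N/M$ is $\mathsf d^2$. Moreover $|w|\lesssim\mathsf d^2$ and $\Omega^2\lesssim N^{-1/2}$. Equation (A3) and (R2) give

$$
H'-E_*\ge c\,\mathcal N^2/N-C\Lambda^C.\tag{B1}
$$

*Step 2: the comparison operator.* Write the $QQu_d$ terms as $N^{-1/2}\sum_\nu\omega_\nu\gamma_\nu(Q)(b_\nu+b_\nu^\dagger)$, with real quadratic forms $\gamma_\nu$. Define

$$
D=\exp\Big[N^{-1/2}\sum_\nu\gamma_\nu(Q)(b_\nu-b_\nu^\dagger)\Big].
$$

Conjugation by this unitary leaves $Q$ fixed and produces

$$
\tilde b_\nu=b_\nu+\frac{\gamma_\nu}{\sqrt N},\qquad \tilde P=P+\frac i{\sqrt N}\sum_\nu\nabla\gamma_\nu\,(b_\nu-b_\nu^\dagger).
$$

Put $H_m=D(H_h+H'_{\rm osc})D^\dagger$. Completing the square, $H_m$ contains exactly the quadratic, $QQu_d$ and $Q^4$ terms of $H_c$, together with $\Omega^2w_2$, except that $\tilde P$ replaces $P$.

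For a fixed large $C_1$,

$$
H_m+C_1\theta\ge\sum_\nu\omega_\nu\tilde b_\nu^\dagger\tilde b_\nu+\tfrac12|\tilde P|^2+\frac{\mathcal K}{16N}|Q|^4+\theta .\tag{B2}
$$

*Step 3: the remaining terms.* Let $\Psi$ be normalized and supported on $\mathcal N\le J$. Put $e=\langle\Psi,H_m\Psi\rangle+C_1\theta$, so that $1\le N^{1/6}\sqrt e$.

Each factor $Q,P,b,b^\dagger$ applied to such a vector costs $\lesssim\sqrt J$. Equation (B2) gives, in turn,

$$
\begin{gathered}
\||Q|^2\Psi\|\lesssim\sqrt{Ne},\qquad\|b_\nu\Psi\|\lesssim\sqrt e,\qquad\|b_\nu^\dagger\Psi\|\lesssim N^{1/6}\sqrt e,\\
\|(\tilde P-P)\Psi\|\lesssim\zeta\sqrt e,\qquad\|P\Psi\|\lesssim\sqrt e,\qquad\|(\mathcal N+1)\Psi\|\lesssim\sqrt{Ne}.
\end{gathered}
$$

The last bound uses the fact that $\mathcal N$ is quadratic in these operators. We now estimate every term of $H'-E_*-H_m$.

1. Replacing $\tilde P$ by $P$ costs $\lesssim\zeta e$.
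2. Each remaining cubic monomial has at least two factors other than $Q$. After reordering and possibly taking the adjoint, it is $N^{-1/2}XYZ$ with $X\ne Q$ and $Z\in\{P,b\}$. Its expectation is $\lesssim N^{-1/2}(N^{1/6}\sqrt e)\sqrt J\sqrt e=\zeta e$.
3. The linear terms from reordering and from (R3) contain only density variables, by exchange symmetry. They are $\lesssim N^{-1/2}N^{1/6}\sqrt e\le N^{-1/6}e$.
4. Each remaining quartic monomial has a factor other than $Q$, which we place last. Moving the first two factors to the bra gives $\lesssim N^{-1}\sqrt{Ne}\sqrt J(N^{1/6}\sqrt e)=\zeta e$.
5. The quadratic corrections are $\lesssim J/N\le\zeta^2e$. The remainder in (R3) is $\lesssim\sqrt{J/N}\,e$.
6. In $\Omega^2M\hat w$, quadratic monomials other than $QQ$ are bounded as in item 2, with $X=1$. The constants are $\lesssim N^{-1/2}$. All other terms are $\lesssim N^{-1}\langle(\mathcal N+1)^{3/2}\rangle\lesssim\zeta e$.

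Altogether,

$$
|\langle\Psi,(H'-E_*-H_m)\Psi\rangle|\lesssim\zeta e .\tag{B3}
$$

*Step 4: lower bound.* We localize in $\mathcal N$, as in Ref. [6]. Choose smooth functions of $\mathcal N/J$ with $I_1^2+I_2^2=1$, where $I_1$ is supported on $\mathcal N\le J$ and $I_2$ on $\mathcal N\ge J/2$.

The terms of $H'$ that change $\mathcal N$ do so by a bounded amount and have norm $\lesssim J$ on $\mathcal N\le2J$. The double-commutator localization error is therefore $\lesssim1/J\le\zeta\theta$.

Apply Eq. (B3) to $I_1\Psi$. By Eq. (B1), the energy on the range of $I_2$ is at least $cN^{1/10}$. The min-max principle, applied through the isometry $\Psi\mapsto I_1\Psi\oplus I_2\Psi$, gives the lower bound on $E_j$.

*Step 5: upper bound.* Consider the spectral subspace $H_m\le E=2N^{1/20}$. Rescale $Q=(NE)^{1/4}q$. Then $H'_{\rm osc}/E$ is a quartic oscillator with bounded coefficients and effective Planck constant at most one. Its powers control all polynomials in the scaled position and momentum, by standard elliptic estimates.

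Thus each $Q$ costs $\lesssim(NE)^{1/4}$, and each $\tilde P,\tilde b,\tilde b^\dagger$ costs $\lesssim\sqrt E$. For every $p$ and every normalized $\Psi$ in this subspace,

$$
\|(\mathcal N+1)^p\Psi\|\le C_p\,(\Lambda^CN^{21/40})^p .
$$

Truncation to $\mathcal N\le J=N^{22/40}$ therefore changes norms and energies by less than any power of $1/N$. Equation (B3) and min-max give the upper bound on $E_j$.

*Step 6: free energies.* Measured from the ground state, both partition functions at temperature $2T$ are at most $e^{\Lambda^C}$. For $H'$ this follows from the dimension of the Hilbert space, and for $H_m$ from its product form. Since $T\le\Lambda$, levels above $N^{1/20}$ are negligible and the thermal energies are $\lesssim\theta$. The eigenvalue comparison then gives the claim. ∎

At $T=0$, Lemma 1 also shows that the ground state of $H$ is unique for large $N$.

### Expectation values

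**Lemma 2.** *For a symbol $r$, let $r_0$ be its value at $(\phi,\phi)$ and $r_2(Q)$ its quadratic term along the valley. Then*

$$
\langle\hat r\rangle=r_0+\langle r_2(Q)\rangle_{\rm osc}+o(\Omega^2).\tag{B4}
$$

*Proof.* We may take $r$ real. Suppose first that it has no constant or linear term. Add $s\,\Omega^2M\hat r$ to $H$, with $|s|\le1$. By Lemma 1, the change in free energy equals that of the oscillator up to $o(\theta)$.

Put $Q=(N\theta)^{1/4}q$ and measure energies in units of $\theta$. The oscillator then has bounded coefficients, Planck constant $\hbar_{\rm eff}=\Omega/\theta\le1$, and temperature $1-\hbar_{\rm eff}^{4/3}$.

Along any subsequence on which these parameters converge, the scaled change in free energy converges to a differentiable function of $s$. The limit describes a quantum oscillator in a Gibbs state, one in its simple ground state, or the classical oscillator at unit temperature. Free energies are concave in $s$, so their derivatives converge too (Griffiths' argument [16]). This proves Eq. (B4) in the present case, and shows that

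$$
\langle|Q|^2\rangle_{\rm osc}\asymp\sqrt{N\theta}=\theta/\Omega^2 .\tag{B5}
$$

Taking $r=\mathsf d^2$ gives $\langle\mathcal N\rangle/N=O(\Omega^2)$. Since $|r-r_0|\lesssim\mathsf d$, rule (R2) then gives $\langle\hat r\rangle=r_0+o(1)$ for every symbol.

For general $r$, the part that is odd under exchange contributes to neither side of Eq. (B4). The even part has a linear term in the density variables only. The density frequencies are nonzero, so there is a symbol $z$ whose time derivative $\dot z$, under the GP flow at $\delta_c$, has the same linear term.

Stationarity gives $\langle[H,\hat z]\rangle=0$. The detuning contributes to this commutator $\epsilon$ times a symbol vanishing at $(\phi,\phi)$. Hence the operator with symbol $\dot z$ has expectation $o(\Omega^2)$.

On the valley the energy gradient is $O(|Q|^3)$, so $\dot z$ has no quadratic term there. Applying the first case to $r-r_0-\dot z$ completes the proof. ∎

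The linear term of $\hat s_k/\sqrt N$ is $\sqrt2\int e^{ikx}\phi u_s$, whose soft part is $\sqrt2F(k)Q_1$. Lemma 2 and Eq. (B5) now give Eq. (10).

## Appendix C: Sum rules for the Bragg signal

Let $p_i$ be the Gibbs weights of the eigenstates of $H$. For an operator $X$, define

$$
m_r(X)=\tfrac12\sum_{i,j}|p_i-p_j|\,|E_i-E_j|^r\,|X_{ij}|^2 .
$$

Inversion symmetry gives $\mathcal B=m_0(\hat s_k)/N$. At $T=0$ this equals $S_{\mathcal S}$, since $\langle\hat s_k\rangle=0$ by exchange symmetry.

We use the standard sum rules [17]

$$
m_1(X)=\tfrac12\langle[X^\dagger,[H,X]]\rangle,\qquad m_3(X)=m_1(i[H,X]),
$$

and the inequalities

$$
m_1^3\le m_0^2\,m_3,\qquad \tfrac12\langle\{X,X^\dagger\}\rangle\ge m_0\coth\frac{m_1}{2Tm_0}.\tag{C1}
$$

The first is Hölder's inequality. The second is of Falk-Bruch type [18]. It follows from Jensen's inequality and $p_i+p_j=|p_i-p_j|\coth(|E_i-E_j|/2T)$.

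Applied to the oscillator with $X=Q_1$, Eq. (C1) gives $\omega_-\le\omega_+$. Equation (B5) gives $\omega_+=O(\Omega)$. Since $\Omega+T\asymp\theta$, it also gives $\omega_-\asymp\Omega$. Hence $\omega_\pm\asymp\Omega$.

### A dressed soft coordinate

Take a Hermitian operator $A=\sqrt M\hat a$, odd under exchange, whose linear term is $Q_1$. One choice is

$$
a=\operatorname{Re}\big[\langle\psi_1,\phi\rangle\langle L^{-1}f_1,\psi_1\rangle-\langle\psi_2,\phi\rangle\langle L^{-1}f_1,\psi_2\rangle\big].
$$

Then $\dot A=i[H,A]$ has linear term $P_1$. By exchange symmetry, each of its quadratic terms that contains $Q$ is a product of $Q$ and a density variable.

Add to $a$ products of symbols that contribute $N^{-1/2}\sum_jQ_j\ell_j$ to $A$, with $\ell_j$ linear in the density variables. This changes those terms of $\dot A$ by $N^{-1/2}\sum_jQ_j\dot\ell_j$. The map $\ell\mapsto\dot\ell$ is invertible. We can therefore arrange that, at $\epsilon=0$,

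$$
\dot A=\tilde P_1+(\text{quadratic terms free of }Q)+(\text{higher orders}).\tag{C2}
$$

The symbol of $[\dot A,[H,\dot A]]$ is the second derivative of the classical energy along the flow generated by $\dot A$. We evaluate it in the canonical variables $Q,\tilde P,\tilde b$, in which the valley is $\tilde P=\tilde b=0$ to the order needed.

On the valley, Eq. (C2) shows that the flow is $\partial_{Q_1}+O(|Q|^2)$. The energy gradient is $O(|Q|^3)$. The energy Hessian applied to $\partial_{Q_1}$ is $O(|Q|^2)$, because the terms $QQ\tilde b$ have been removed. The second derivative is therefore

$$
\partial_{Q_1}^2\big(\mathcal K|Q|^4/8N\big)+O(|Q|^3).
$$

Detuning adds $\epsilon$ times a symbol whose value at $(\phi,\phi)$ is $2\kappa$. Lemma 2 now yields

$$
m_1(A)=\tfrac12+o(1),\qquad m_3(A)=\tfrac12\omega_+^2[1+o(1)],\qquad\langle A^2\rangle=\langle Q_1^2\rangle_{\rm osc}[1+o(1)].
$$

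Insert these in Eq. (C1). The function $\omega^{-1}\coth(\omega/2T)$ has logarithmic derivative at most $-1$ with respect to $\ln\omega$, so relative errors remain $o(1)$. We obtain

$$
\frac{1-o(1)}{\omega_+}\le2m_0(A)\le\frac{1+o(1)}{\omega_-}.\tag{C3}
$$

### The measured operator

Write $\hat s_k/\sqrt N=\sqrt2F(k)A+R$. The linear term of $R$ contains no $Q$. Lemma 2 therefore gives $\langle\{R,R^\dagger\}\rangle=o(\theta/\Omega^2)$ and $m_1(R)=O(1)$.

Use $\coth x\ge\max\{1,1/x\}$ in Eq. (C1). For $T\le N^{-1/3}$ we have $\theta\asymp\Omega$, and the first alternative gives $m_0(R)=o(1/\Omega)$. For $T\ge N^{-1/3}$ we have $\theta\asymp T$, and the second gives the same bound.

Since $m_0^{1/2}$ is a seminorm,

$$
\mathcal B=2|F|^2m_0(A)+o(1/\Omega).
$$

Together with Eq. (C3), this proves Eqs. (11) and (12) and completes the proof of the theorem. ∎
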